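\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\Var}{\operatorname{Var}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The KPZ equation with decaying noise]{The KPZ Equation with Decaying Noise \\ and the Directed Landscape in an Inverse-Square Potential}
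\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time fluctuations of the one-dimensional KPZ equation with narrow wedge initial data when the variance of the noise decays like $t^{-\alpha}$. For $0<\alpha<1/2$, the height and wandering exponents are $(1-2\alpha)/3$ and $(2-\alpha)/3$, and the rescaled height converges to a last passage value of the directed landscape in an inverse-square potential. The limit is never the GUE Tracy--Widom law: different values of $\alpha$ give laws of different types, which interpolate between the Tracy--Widom and Gaussian distributions. At $\alpha=1/2$ the fluctuations are Gaussian of order $\sqrt{\log t}$, and for $\alpha>1/2$ they remain bounded. This answers a question of Barraquand, Le Doussal and Rosso. The proofs combine an exact relation to a homogeneous polymer in a quadratic potential with an estimate that controls quadratic functionals of the polymer path by one-point tail bounds alone.
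\end{abstract}

\maketitle

\section{Introduction}

The Kardar--Parisi--Zhang (KPZ) equation \cite{KPZ86} is the basic continuum model of a randomly growing interface. In one space dimension, its behaviour at long times is now known in great detail. For narrow wedge initial data, the height has fluctuations of order $t^{1/3}$ with the GUE Tracy--Widom law \cite{ACQ11,CLR10,Do10,SS10}. More recently, Wu \cite{Wu23} proved that the whole field of narrow wedge solutions converges to the directed landscape of Dauvergne, Ortmann and Vir\'ag \cite{DOV22}.

These results concern a noise of constant strength. If the noise fades as the interface grows, the fluctuations created at early times compete with those created later, and a transition can occur. Johansson \cite{Jo08} found such a transition in last passage percolation with exponential weights of rate $i^a+j^a$: the Tracy--Widom law gives way to bounded fluctuations when $a$ crosses $1/3$. The additive form of the rates is what makes that model exactly solvable; see also \cite{BP08}.

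Barraquand, Le Doussal and Rosso \cite{BLR20} studied the corresponding problem for the KPZ equation with noise variance $c(t)\propto t^{-\alpha}$. They observed that a change of variables restores a constant variance at the price of a quadratic potential. If one adds to the original equation an external potential tuned to cancel this term, the standard KPZ equation is recovered. For the tuned model they found Tracy--Widom fluctuations when $\alpha\le1/2$, and saturation when $\alpha>1/2$. Without the external potential, the cancellation takes place only for $\alpha=0$ and $\alpha=1$. They therefore raised the following question.
\begin{center}
\emph{How does the height fluctuate when the noise decays and no potential is added?}
\end{center}
They surmised that the exponents of the tuned model persist and that the limit law probably changes, and they gave a heuristic argument for Gaussian fluctuations at $\alpha=1/2$. On the other hand, their simulations of a lattice model with purely time-dependent disorder pointed to the Tracy--Widom law.

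We answer this question for every $\alpha>0$. The predicted exponents are correct, and the limit law does change: for $\alpha<1/2$ it is described by the directed landscape in the potential $v x^2/s^2$, where
\[
v=\frac{\alpha(1-\alpha)}{(1-2\alpha)^2}.
\]
This law determines $\alpha$ even after arbitrary centring and scaling. In particular, an arbitrarily slow power-law decay of the noise destroys the Tracy--Widom limit. Table~\ref{tab} lists the regimes.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
Decay & Fluctuations & Limit law & Statement\\
\hline
$0<\alpha<1/2$ & $t^{(1-2\alpha)/3}$ & a different type for each $\alpha$ & Thms.~\ref{thm:slow}, \ref{thm:laws}\\
$\alpha=1/2$ & $\sqrt{\log t}$ & Gaussian & Thm.~\ref{thm:critical}\\
$\alpha>1/2$ & $1$ & depends on the noise amplitude & Thm.~\ref{thm:fast}\\
\hline
\end{tabular}
\smallskip
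\caption{Height fluctuations for noise variance $c_0(1+t)^{-\alpha}$.}
\label{tab}
\end{table}

The starting point is a rigorous form of the change of variables of \cite{BLR20}; see Proposition~\ref{prop:lens}. It turns slow decay into a potential that is singular at the starting point on the KPZ scale, and critical decay into a static harmonic well. We know of no exact formula for either model. Our main tool is Lemma~\ref{lem:quad}, which uses convexity and shear invariance to bound the effect of a quadratic functional of the path on the free energy, uniformly in the length of the polymer.

Section~\ref{sec:KPZ} states the results for the KPZ equation, and Section~\ref{sec:polymer} those for polymers in a quadratic potential. Section~\ref{sec:lens} relates the two models. Sections~\ref{sec:quad}--\ref{sec:harmonic} contain the asymptotic analysis. The case of fast decay needs only second moments and is treated in Appendix~\ref{app:fast}.

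\section{The KPZ equation with decaying noise}\label{sec:KPZ}

Let $\xi$ be space-time white noise, let $p(t,x)=(2\pi t)^{-1/2}e^{-x^2/2t}$, and let $c:[0,\infty)\to(0,\infty)$ be of class $C^2$. We study
\[
\partial_t h=\tfrac12\partial_x^2h+\tfrac12(\partial_xh)^2+\sqrt{c(t)}\,\xi
\]
with narrow wedge initial data. By definition $h=\log Z$, where
\begin{equation}\label{SHE}
\partial_tZ=\tfrac12\partial_x^2Z+\sqrt{c(t)}\,Z\xi,\qquad Z(0,\cdot)=\delta_0 .
\end{equation}
The solution is given by the chaos series
\begin{equation}\label{chaos}
Z(t,x)=\sum_{k\ge0}\int_{0<t_1<\dots<t_k<t}\int_{\R^k}\prod_{i=0}^{k}p(t_{i+1}-t_i,x_{i+1}-x_i)\prod_{i=1}^k\sqrt{c(t_i)}\,\xi(dt_i\,dx_i),
\end{equation}
where $(t_0,x_0)=(0,0)$ and $(t_{k+1},x_{k+1})=(t,x)$. We write $\widehat Z=Z/p$, so that $\E\widehat Z=1$. The associated polymer $\Gamma$ from $(0,0)$ to $(t,x)$ is the random path whose finite-dimensional densities, given $\xi$, are proportional to products of fundamental solutions of \eqref{SHE}. Its existence, and the positivity of $Z$, follow from Proposition~\ref{prop:lens}.

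\subsection{Slow decay}

Let $\cL(s,x;t,y)$ be the directed landscape \cite{DOV22}, with time coordinates $s<t$. The length of a continuous path $\pi:[a,b]\to\R$ is
\[
|\pi|_\cL=\inf_{k\ge1}\ \inf_{a=s_0<\dots<s_k=b}\ \sum_{i=1}^k\cL\bigl(s_{i-1},\pi(s_{i-1});s_i,\pi(s_i)\bigr).
\]
For $v\ge0$ and $x\in\R$, define
\begin{equation}\label{def:X}
\cX_v(x):=\sup\Bigl\{|\pi|_\cL-\int_0^1\frac{v}{s^2}\,\pi(s)^2\,ds\ :\ \pi\in C[0,1],\ \pi(0)=0,\ \pi(1)=x\Bigr\}.
\end{equation}
Thus $\cX_0(0)=\cL(0,0;1,0)$ has the GUE Tracy--Widom law.

In this regime we allow a general class of variances. We assume that
\begin{equation}\label{hyp}
w:=1/c\ \text{ is concave},\qquad \lim_{t\to\infty}\frac{tw'(t)}{w(t)}=\alpha,\qquad \lim_{t\to\infty}\frac{t^2w''(t)}{w(t)}=\alpha(\alpha-1)
\end{equation}
for some $\alpha\in[0,1/2)$. The main example is $c(t)=c_0(1+t)^{-\alpha}$ with $c_0>0$. Set
\begin{equation}\label{params}
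T=\int_0^tc(r)^2\,dr,\qquad \beta=(T/2)^{1/3},\qquad \kappa=\frac{\alpha}{1-2\alpha},\qquad v=\kappa(\kappa+1).
\end{equation}

\begin{thm}[\textbf{Slow decay}]\label{thm:slow}
Assume \eqref{hyp} with $\alpha\in[0,1/2)$, and let $t\to\infty$.
\begin{enumerate}
\item[\textup{(i)}] \textup{\textbf{(Height)}} In the sense of finite-dimensional distributions in $x\in\R$,
\[
\frac{h\bigl(t,2\beta^2x/c(t)\bigr)+T/24}{\beta}\longrightarrow\cX_v(x)-\kappa x^2 .
\]
\item[\textup{(ii)}] \textup{\textbf{(Wandering)}} Let $\Gamma$ be the polymer from $(0,0)$ to $(t,0)$. Under the joint law of the noise and the path, the variables
\begin{equation}\label{def:R}
\frac{c(t)}{\beta^2}\Bigl(\frac1t\int_0^t\Gamma(r)^2\,dr\Bigr)^{1/2}
\end{equation}
are tight, and so are their reciprocals.
\end{enumerate}
\end{thm}

For $c(t)=c_0(1+t)^{-\alpha}$, we have $\beta\asymp t^{(1-2\alpha)/3}$ and $\beta^2/c(t)\asymp t^{(2-\alpha)/3}$. These are the exponents predicted in \cite{BLR20}. The limit law is described further in Theorem~\ref{thm:laws}.

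\begin{rem}[Universality]
The limit depends on $c$ only through $\alpha$. A slowly varying decay such as $c(t)=1/\log(e+t)$ satisfies \eqref{hyp} with $\alpha=0$, and so it preserves the Tracy--Widom law.
\end{rem}

\subsection{Critical and fast decay}

At the threshold, the nature of the limit changes.

\begin{thm}[\textbf{Critical decay}]\label{thm:critical}
Let $c(t)=c_0(1+t)^{-1/2}$ with $c_0>0$. The law of $\widehat Z(t,x)$ does not depend on $x$. There are constants $\gamma,\sigma>0$, depending on $c_0$, such that, as $t\to\infty$,
\[
\E\log\widehat Z(t,x)=-\gamma\log t+O(1),\qquad \Var h(t,x)\sim\sigma^2\log t,
\]
and
\[
\frac{\log\widehat Z(t,x)+\gamma\log t}{\sigma\sqrt{\log t}}\longrightarrow \mathrm N(0,1)\qquad\text{in distribution.}
\]
\end{thm}

\begin{rem}[Comparison with the tuned model]
At $\alpha=1/2$, the tuned model of \cite{BLR20} has Tracy--Widom fluctuations of order $(\log t)^{1/3}$. Removing the external potential therefore changes the order of the fluctuations as well as their law. Note also that $\widehat Z(t,x)\to0$ in probability for every $c_0>0$, so there is no weak disorder phase at criticality.
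\end{rem}

\begin{thm}[\textbf{Fast decay}]\label{thm:fast}
Let $c(t)=c_0(1+t)^{-\alpha}$ with $c_0>0$ and $\eta:=\alpha-1/2>0$. There is an almost surely positive random variable $M$ such that $\widehat Z(t,x_t)\to M$ in $L^2$ whenever $x_t=O(\sqrt t)$. It satisfies $\E M=1$ and
\[
\Var M=\sum_{k\ge1}\ \prod_{j=1}^k\frac{c_0}{\sqrt{4\pi}}\,\mathrm B\bigl(\tfrac12,j\eta\bigr),
\]
where $\mathrm B$ is the beta function.
\end{thm}

\begin{rem}[Scope]
Our results concern the continuum equation with narrow wedge initial data. They do not cover the lattice model simulated in \cite{BLR20}.
\end{rem}

\section{Directed polymers in a quadratic potential}\label{sec:polymer}

We now introduce the model to which \eqref{SHE} will be reduced. Let $\cZ(a,x;b,y)$ be the fundamental solution of \eqref{SHE} with $c\equiv1$, from the point $x$ at time $a$ to the point $y$ at time $b$. The continuum directed random polymer \cite{AKQ14} is the random finite measure $\cM=\cM^{a,x;b,y}$ on paths $Y\in C[a,b]$ with $Y_a=x$ and $Y_b=y$ under which $(Y_{r_1},\dots,Y_{r_k})$ has density
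\[
\cZ(a,x;r_1,z_1)\,\cZ(r_1,z_1;r_2,z_2)\cdots\cZ(r_k,z_k;b,y).
\]
Its total mass is $\cZ(a,x;b,y)>0$. We use the construction of \cite{AJRS22}, in which these measures are defined simultaneously for all endpoints.

For a locally bounded Borel function $V$ on $[0,\infty)$, put
\[
\cZ^V(a,x;b,y):=\cM^{a,x;b,y}\Bigl(\exp\Bigl(-\frac12\int_a^bV(r)Y_r^2\,dr\Bigr)\Bigr).
\]
These kernels are independent over disjoint time intervals. By the Markov property of $\cM$,
\begin{equation}\label{CK}
\cZ^V(a,x;b,y)=\int_\R\cZ^V(a,x;r,z)\,\cZ^V(r,z;b,y)\,dz,\qquad a<r<b .
\end{equation}
Let $\mu_T^V$ be the probability measure proportional to $e^{-\frac12\int VY^2}\cM^{0,0;T,0}$. Throughout, $\beta=(T/2)^{1/3}$, and the rescaled path is
\begin{equation}\label{def:pi}
\pi(s)=\frac{Y_{Ts}}{2\beta^2},\qquad 0\le s\le1 .
\end{equation}

\begin{thm}[\textbf{Inverse-square potential}]\label{thm:invsq}
Let $V\ge0$ be continuous, and suppose that $r^2V(r)\to v\in[0,\infty)$ as $r\to\infty$.
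\begin{enumerate}
\item[\textup{(i)}] As $T\to\infty$, in the sense of finite-dimensional distributions in $x$,
\[
\beta^{-1}\bigl(\log\cZ^V(0,0;T,2\beta^2x)+T/24\bigr)\longrightarrow\cX_v(x).
\]
\item[\textup{(ii)}] We have
\[
\lim_{\delta\downarrow0}\ \liminf_{T\to\infty}\ \E\,\mu_T^V\Bigl(\int_\delta^1\pi^2\ge\delta,\ \int_0^1\pi^2\le\frac1\delta\Bigr)=1 .
\]
\end{enumerate}
\end{thm}

The next theorem describes the one-point limit laws. Write $\chi=\cL(0,0;1,0)$. Recall that two laws are of the same \emph{type} if one is the image of the other under an increasing affine map.

\begin{thm}[\textbf{The limit laws}]\label{thm:laws}
The family $\cX_v(0)$, $v\ge0$, has the following properties.
\begin{enumerate}
\item[\textup{(i)}] \textup{\textbf{(Monotonicity)}} Almost surely, $v\mapsto\cX_v(0)$ is continuous and strictly decreasing.
\item[\textup{(ii)}] \textup{\textbf{(Upper tail)}} For each $v$ there is $C_v<\infty$ such that, for all large $r$,
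\[
r^{-C_v}\,\PP(\chi>r)\le\PP(\cX_v(0)>r)\le\PP(\chi>r).
\]
\item[\textup{(iii)}] \textup{\textbf{(Distinct types)}} If $v\ne v'$, then $\cX_v(0)$ and $\cX_{v'}(0)$ are not of the same type. In particular, $\cX_v(0)$ is of GUE Tracy--Widom type only for $v=0$.
\item[\textup{(iv)}] \textup{\textbf{(Gaussian limit)}} As $v\to\infty$, we have $\Var\cX_v(0)\asymp v^{1/6}$ and
\[
\frac{\cX_v(0)-\E\cX_v(0)}{\sqrt{\Var\cX_v(0)}}\longrightarrow\mathrm N(0,1)\qquad\text{in distribution.}
\]
\end{enumerate}
\end{thm}

As $\alpha$ increases from $0$ to $1/2$, the parameter $v$ in \eqref{params} increases from $0$ to $\infty$. The limit laws of Theorem~\ref{thm:slow} thus form a continuous path from the Tracy--Widom law to the Gaussian law of Theorem~\ref{thm:critical}.

Our last result concerns a static potential. It is a counterpart, on the whole line, of the central limit theorem of Gu and Komorowski \cite{GK21} for the KPZ equation on a torus.

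\begin{thm}[\textbf{Harmonic potential}]\label{thm:harmonic}
Let $V\equiv\omega^2$ with $\omega>0$, and let $G_T=\log\cZ^V(0,0;T,0)$. There are constants $\gamma_\omega\in\R$ and $\sigma_\omega>0$ such that, as $T\to\infty$,
\[
\E G_T=\gamma_\omega T+O(1),\qquad \Var G_T\sim\sigma_\omega^2T,\qquad \frac{G_T-\gamma_\omega T}{\sigma_\omega\sqrt T}\longrightarrow\mathrm N(0,1).
\]
\end{thm}

\section{The change of variables and its consequences}\label{sec:lens}

In this section we relate \eqref{SHE} to the model of Section~\ref{sec:polymer}. We then deduce Theorems~\ref{thm:slow} and~\ref{thm:critical} from Theorems~\ref{thm:invsq} and~\ref{thm:harmonic}.

\subsection{The change of variables}

We identify polymer measures by testing them against exponentials of the noise, as in Shamov's approach to Gaussian multiplicative chaos \cite{Sh16}. For a bounded Borel function $g\in L^2(\R^2)$, let $\cE(g)=\exp(\xi(g)-\|g\|_2^2/2)$. Let $\cB=\cB^{a,x;b,y}$ be the law of the Brownian bridge, multiplied by $p(b-a,y-x)$. Then, for Borel $F\ge0$,
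\begin{equation}\label{S}
\E\bigl[\cM(F)\,\cE(g)\bigr]=\cB\Bigl(F\exp\int_a^bg(r,Y_r)\,dr\Bigr).
\end{equation}
For $F=1$, this follows by pairing the chaos series of $\cZ$ with that of $\cE(g)$. For cylinder functions, it follows from the independence of the noise in disjoint time intervals. It extends to all $F$ because both sides are finite measures in $F$.

The identity \eqref{S} determines $\cM$. Indeed, let $U\ge0$ be a function of $\xi$ for which all the numbers $\E[U\cE(g)]$ are finite. These numbers give the Laplace transforms of the finite-dimensional marginals of $\xi$ under $U\,d\PP$, and hence determine $U$ almost surely.

The transformation below is due to Barraquand, Le Doussal and Rosso \cite{BLR20}, who derived it at the level of the equation. We need it also for paths.

\begin{prop}[\textbf{Decaying noise as a quadratic potential}]\label{prop:lens}
Let $c>0$ be of class $C^2$, and put $w=1/c$ and $\tau(r)=\int_0^rc^2$. Fix $t>0$, let $T=\tau(t)$, and define $V$ by
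\begin{equation}\label{def:V}
V(\tau(r))=-w(r)^3w''(r).
\end{equation}
There is a white noise $\tilde\xi$ such that, with $\cZ^V$ built from $\tilde\xi$, for each $x$ almost surely
\begin{equation}\label{lens}
Z(t,x)=\sqrt{c(0)c(t)}\,\exp\Bigl(\frac{c'(t)}{2c(t)}x^2\Bigr)\,\cZ^V\bigl(0,0;T,c(t)x\bigr).
\end{equation}
Moreover, if $\Gamma$ is the polymer from $(0,0)$ to $(t,x)$, then the path $Y_{\tau(r)}=c(r)\Gamma(r)$ has quenched law proportional to $e^{-\frac12\int VY^2}\cM^{0,0;T,c(t)x}$.
\end{prop}

\begin{proof}
Suppose first that $\Gamma$ is a Brownian motion started at $0$. Then $Y$ solves $dY=bY\,d\tau+dB$, where $B$ is a Brownian motion and $b(\tau(r))=c'(r)/c(r)^3=-w(r)w'(r)$. We have
\[
\frac{db}{d\tau}+b^2=V,\qquad \int_0^Tb\,d\tau=\log\frac{c(t)}{c(0)} .
\]
By the Girsanov and It\^o formulas, the density of the law of $Y$ with respect to Wiener measure is
\[
\sqrt{c(0)/c(t)}\,\exp\Bigl(\frac12b(T)Y_T^2-\frac12\int_0^TVY^2\Bigr).
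\]
Disintegrate with respect to the endpoint $Y_T=c(t)x$. It follows that $\Gamma\mapsto Y$ maps $\cB^{0,0;t,x}$ to $D\cdot\cB^{0,0;T,c(t)x}$, where $D(Y)$ is the prefactor in \eqref{lens} multiplied by $e^{-\frac12\int VY^2}$.

For $\tilde g$ on $[0,T]\times\R$, put $g(r,z)=c(r)^{3/2}\tilde g(\tau(r),c(r)z)$. The map $\tilde g\mapsto g$ is an isometry onto $L^2([0,t]\times\R)$, so $\tilde\xi(\tilde g):=\xi(g)$ is a white noise. Furthermore,
\[
\int_0^T\tilde g(\tau,Y_\tau)\,d\tau=\int_0^t\sqrt{c(r)}\,g(r,\Gamma(r))\,dr .
\]
Let $\cM_c$ be the image of $D\cdot\cM^{0,0;T,c(t)x}[\tilde\xi]$ under $Y\mapsto\Gamma$. By \eqref{S},
\[
\E\bigl[\cM_c(F)\,\cE(g)\bigr]=\cB^{0,0;t,x}\Bigl(F\exp\int_0^t\sqrt{c(r)}\,g(r,\Gamma(r))\,dr\Bigr).
\]
For a cylinder function $F$, the proof of \eqref{S} shows that the integral of $F$ against the product of fundamental solutions of \eqref{SHE} satisfies the same identity. That integral is therefore equal to $\cM_c(F)$. The case $F=1$ is \eqref{lens}.
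\end{proof}

The same method gives the effect of shearing the environment along a deterministic path. This invariance is well known; see e.g.\ \cite[Section~7]{CC18} for Poissonian environments. Let $\varphi$ be an absolutely continuous path from $(a,x)$ to $(b,y)$ whose derivative has bounded variation, and let $\xi^\varphi(r,z)=\xi(r,z+\varphi(r))$. This is again a white noise, and
\begin{equation}\label{shear}
\cM^{a,x;b,y}[\xi](F)=\cM^{a,0;b,0}[\xi^\varphi]\Bigl(F(Y+\varphi)\exp\Bigl(\int Y\,d\dot\varphi-\frac12\int\dot\varphi^2\Bigr)\Bigr).
\end{equation}
Indeed, with $\cB$ in place of $\cM$ this is the Cameron--Martin formula, so by \eqref{S} the two sides have the same pairing with every $\cE(g)$.

\begin{lem}\label{lem:shear}
The following identities hold.
\begin{enumerate}
\item[\textup{(i)}] If $V\ge0$, then $\cZ^V(a,x;b,y)\eqd e^{-S}\cZ^V(a,0;b,0)$, where $S$ is the minimum of $\frac12\int_a^b(\dot\varphi^2+V\varphi^2)$ over paths from $x$ to $y$.
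\item[\textup{(ii)}] Let $x=y=0$, and let $\varsigma^2$ be the variance of $Y_r-Y_{r'}$ under the Brownian bridge. Then $\cM(e^{u(Y_r-Y_{r'})})\eqd e^{u^2\varsigma^2/2}\cM(1)$ for $u\in\R$.
\item[\textup{(iii)}] For bounded $g\in L^2(\R^2)$, we have $\cM[\xi+g](F)=\cM[\xi]\bigl(Fe^{\int g(r,Y_r)dr}\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), apply \eqref{shear} with the minimiser. It solves $\ddot\varphi=V\varphi$, so the terms linear in $Y$ cancel. For (ii), take $\varphi(a)=\varphi(b)=0$ and $d\dot\varphi=-u(\delta_r-\delta_{r'})$ on $(a,b)$. The linear terms cancel again, and $\int\dot\varphi^2=u(\varphi(r)-\varphi(r'))=u^2\varsigma^2$. For (iii), the pairing of either side with $\cE(g')$ equals $\E[\cM(F)\cE(g+g')]$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:slow} and~\ref{thm:critical}}

Here we assume the results of Section~\ref{sec:polymer}.

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
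By \eqref{hyp}, $c$ is regularly varying of index $-\alpha$, and $(tc^2)'=(1-2\alpha+o(1))c^2$. Hence $T\to\infty$ and
\begin{equation}\label{Tasym}
T\sim\frac{t\,c(t)^2}{1-2\alpha},\qquad \log c(t)=O(\log T).
\end{equation}
The potential \eqref{def:V} is continuous, and it is non-negative because $w$ is concave. Moreover,
\[
T^2V(T)=-\Bigl(\frac{T}{tc(t)^2}\Bigr)^2\,\frac{t^2w''(t)}{w(t)}\longrightarrow\frac{\alpha(1-\alpha)}{(1-2\alpha)^2}=v .
\]
At the point $2\beta^2x/c(t)$, the exponent in \eqref{lens} equals
\[
\beta x^2\,\frac{T}{tc(t)^2}\,\frac{tc'(t)}{c(t)}=-\beta\bigl(\kappa x^2+o(1)\bigr).
\]
Part (i) now follows from \eqref{lens} and Theorem~\ref{thm:invsq}~(i).

For part (ii), let $r(s)=\tau^{-1}(Ts)$. By Proposition~\ref{prop:lens}, the square of \eqref{def:R} equals
\[
\frac{4T}{tc(t)^2}\int_0^1\Bigl(\frac{c(t)}{c(r(s))}\Bigr)^4\pi(s)^2\,ds,
\]
with $\pi$ sampled from $\mu_T^V$. A positive concave function on $[0,\infty)$ is non-decreasing. So the ratio $c(t)/c(r(s))$ is non-decreasing in $s$ and at most $1$. By regular variation it tends to $s^\kappa$ for each $s>0$. The claim follows from \eqref{Tasym} and Theorem~\ref{thm:invsq}~(ii).
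\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Here $T=c_0^2\log(1+t)$ and $V\equiv\omega^2$ with $\omega=1/(2c_0^2)$. By \eqref{lens}, $\widehat Z(t,x)$ is the ratio of $\cZ^V(0,0;T,c(t)x)$ to its mean. By Lemma~\ref{lem:shear}~(i), its law does not depend on $x$. Also by \eqref{lens},
\[
\log\widehat Z(t,0)=G_T+\tfrac14\log t+O(1),
\]
with a deterministic error. Theorem~\ref{thm:harmonic} gives the stated limits, with $\gamma=-c_0^2\gamma_\omega-\frac14$ and $\sigma=c_0\sigma_\omega$. If $\gamma\le0$, the central limit theorem would keep $\PP(\log\widehat Z(t,0)>\sqrt{\log t})$ bounded away from zero. This is impossible since $\E\widehat Z=1$, so $\gamma>0$.
\end{proof}

\section{Quadratic functionals and proof of Theorem~\ref{thm:invsq}}\label{sec:quad}

We first list the known results that we use. Set
\[
\fh_T(s,x;t,y)=\beta^{-1}\bigl(\log\cZ(Ts,2\beta^2x;Tt,2\beta^2y)+T(t-s)/24\bigr).
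\]
\begin{enumerate}
\item[(A)] As $T\to\infty$, $\fh_T$ converges in distribution to $\cL$, uniformly on compact subsets of $\{s<t\}$ \cite[Theorem~1.6]{Wu23}.
\item[(B)] Uniformly in $T\ge2$, both tails of $\fh_T(0,0;1,0)$ are bounded by $Ce^{-r^{3/2}/C}$ \cite{CG20a,CG20b}; see \cite[Section~2]{CGH21} for this form. Hence $\sup_{T\ge2}\E e^{q|\fh_T(0,0;1,0)|}<\infty$ for every $q$.
\item[(C)] There is a random variable $\fc$ with finite moments of all orders such that
\[
\Bigl|\cL(s,x;t,y)+\frac{(x-y)^2}{t-s}\Bigr|\le\fc\,(1+|x|+|y|)
\]
for all $0\le s<t\le1$ and $x,y\in\R$. This is a weak form of \cite[Corollary~10.7]{DOV22}.
\item[(D)] Almost surely, every pair of points is joined by a geodesic, that is, by a path whose length equals the value of $\cL$ \cite{DOV22}. The geodesic from $(0,0)$ to $(1,x)$ is H\"older continuous of any order less than $2/3$, and its H\"older constant has finite moments of all orders \cite[Theorem~1.7]{DOV22}.
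\end{enumerate}
We also use the independent increments of $\cL$ and its translation, shear and scaling symmetries \cite[Section~10]{DOV22}. Path length is additive under concatenation. Constants $C$ may change from line to line.

\subsection{A bound for quadratic functionals}

For a Borel function $F$ of the rescaled path \eqref{def:pi}, define
\[
H_T(F;x)=\beta^{-1}\Bigl(\log\cM^{0,0;T,2\beta^2x}\bigl(e^{\beta F(\pi)}\bigr)+T/24\Bigr),\qquad J_T(F;x)=H_T(F;x)-H_T(0;x).
\]
Thus $H_T(0;x)=\fh_T(0,0;1,x)$. Both functionals are increasing in $F$, and they are convex in $F$ by H\"older's inequality. We omit $T$ and $x$ when they are clear from the context.

By a \emph{form} we mean a functional
\[
Q(\pi)=\int_{[0,1]^2}\bigl(\pi(s)-\pi(s')\bigr)^2\,\nu(ds\,ds'),\qquad\text{with size}\quad \|Q\|:=\int|s-s'|\,\nu(ds\,ds'),
\]
where $\nu$ is a given non-negative measure on $\{s\neq s'\}$. Since $\pi(0)=0$, every $U\ge0$ defines a form
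\[
Q_U(\pi)=\int_0^1U(s)\pi(s)^2\,ds,\qquad \|Q_U\|=\int_0^1sU(s)\,ds .
\]
A change of variables gives
\begin{equation}\label{scaling}
\beta^{-1}\bigl(\log\cZ^V(0,0;T,2\beta^2x)+T/24\bigr)=H_T(-Q_{U_T};x),\qquad U_T(s)=T^2V(Ts).
\end{equation}

\begin{lem}\label{lem:quad}
For $q\ge1$ and $x\in\R$ there is $C=C(q,x)$ such that
\begin{equation}\label{quad+}
\E\,e^{qJ_T(Q;x)}\le C\qquad\text{for all } T\ge2\text{ and all forms with }\|Q\|\le\tfrac14 .
\end{equation}
Moreover, for every form with $0<\|Q\|<\infty$,
\begin{equation}\label{quad-}
0\le-J_T(-Q;x)\le4\|Q\|\,J_T\Bigl(\frac{Q}{4\|Q\|};x\Bigr).
\end{equation}
\end{lem}

\begin{proof}
Apply \eqref{shear} with a linear $\varphi$, and use $(y+z)^2\le2y^2+2z^2$. This shows that $J(Q;x)$ is stochastically dominated by $J(2Q;0)+2x^2\|Q\|$. It is therefore enough to prove \eqref{quad+} for $x=0$ and $\|Q\|\le\frac12$. Such a form is a mixture, of total mass $2\|Q\|\le1$, of functionals
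\[
\tfrac12d^2,\qquad d=\frac{\pi(s)-\pi(s')}{\sqrt{|s-s'|}} .
\]
Since $F\mapsto e^{qJ(F)}$ is convex and $J(0)=0$, we may assume that $Q=\frac12d^2$.

We have $\frac12d^2\le\frac18+\max_{k\in\mathbb Z}(kd-\frac12k^2)$. Bounding the maximum of the exponentials by their sum gives
\[
e^{\beta H(Q)}\le e^{\beta/8}\sum_{k\in\mathbb Z}e^{\beta(H(kd)-k^2/2)} .
\]
As $\beta\ge1$, the power $1/\beta$ is subadditive, so
\[
e^{H(Q)}\le e^{1/8}\sum_{k\in\mathbb Z}e^{H(kd)-k^2/2}.
\]
Under the Brownian bridge, $d$ has variance $(1-|s-s'|)/(2\beta)$. By Lemma~\ref{lem:shear}~(ii),
\[
H(kd)\eqd H(0)+\tfrac14k^2(1-|s-s'|).
\]
Minkowski's inequality now yields
\[
\|e^{H(Q)}\|_{2q}\le e^{1/8}\,\|e^{H(0)}\|_{2q}\sum_{k\in\mathbb Z}e^{-k^2/4}.
\]
Together with the Cauchy--Schwarz inequality and (B), this proves \eqref{quad+}. The bound \eqref{quad-} holds because $u\mapsto J(uQ)$ is convex and increasing and vanishes at $0$.
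\end{proof}

In particular, by (B), for all $A,q<\infty$ and $x\in\R$,
\begin{equation}\label{moments}
\sup_{T\ge2}\ \sup_{\|Q\|\le A}\E\,e^{q|H_T(-Q;x)|}<\infty .
\end{equation}

\subsection{Bounded potentials}

For a form $Q$, let $\cX[Q](x)$ be the supremum of $|\pi|_\cL-Q(\pi)$ over continuous paths with $\pi(0)=0$ and $\pi(1)=x$. We write $\cX_v^\delta=\cX[Q_U]$ for $U(s)=vs^{-2}\mathbf 1_{[\delta,1]}(s)$.

\begin{lem}\label{lem:var}
Fix $x\in\R$. The variable $\cX_v(x)$ has finite moments of all orders, and almost surely the following statements hold.
\begin{enumerate}
\item[\textup{(i)}] For every $K$, the paths from $(0,0)$ to $(1,x)$ with $|\pi|_\cL\ge-K$ form a compact subset of $C[0,1]$.
\item[\textup{(ii)}] For every $v$, the supremum in \eqref{def:X} is attained, and $\cX_v^\delta(x)\downarrow\cX_v(x)$ as $\delta\downarrow0$.
\item[\textup{(iii)}] The map $v\mapsto\cX_v(0)$ is continuous and strictly decreasing.
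\end{enumerate}
\end{lem}

\begin{proof}
Let $\Pi$ be the geodesic from $(0,0)$ to $(1,x)$. Then
\begin{equation}\label{sandwich}
\cL(0,0;1,x)-v\int_0^1\frac{\Pi(s)^2}{s^2}\,ds\le\cX_v(x)\le\cL(0,0;1,x).
\end{equation}
By (D), applied with a H\"older exponent greater than $1/2$, the integral has finite moments of all orders. Hence so does $\cX_v(x)$.

(i) Use the partition generated by two times $s\ne s'$. By (C),
\begin{equation}\label{osc}
|\pi|_\cL\le-\frac{(\pi(s)-\pi(s'))^2}{|s-s'|}+3\fc\,(1+2\max|\pi|).
\end{equation}
On the set in question, the case $s'=0$ bounds $\max|\pi|$, and the general case then gives equicontinuity. The set is closed because $|\cdot|_\cL$ is an infimum of continuous functions, and so is upper semicontinuous.

(ii) By (i) and upper semicontinuity, $\cX_v^\delta(x)$ has a maximiser $\pi_\delta$. Since $|\pi_\delta|_\cL\ge\cX_v(x)$, these maximisers have a subsequential limit $\pi$ as $\delta\downarrow0$. For each $\delta'>0$, upper semicontinuity gives
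\[
|\pi|_\cL-v\int_{\delta'}^1\frac{\pi(s)^2}{s^2}\,ds\ge\lim_{\delta\downarrow0}\cX_v^\delta(x)\ge\cX_v(x).
\]
Letting $\delta'\downarrow0$ proves both claims.

(iii) The map is convex and finite on $[0,\infty)$, and it is continuous at $0$ by \eqref{sandwich}. For every $n$, the length of the zero path is at most $n^{-1/3}$ times a sum of $n$ independent copies of $\chi$. Since $\E\chi<0$, this length is $-\infty$ almost surely. Hence a maximiser $\pi$ for $\cX_{v'}(0)$ is not identically zero, and for $v<v'$,
\[
\cX_v(0)\ge\cX_{v'}(0)+(v'-v)\int_0^1\frac{\pi(s)^2}{s^2}\,ds>\cX_{v'}(0).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:bounded}
Let $U_T$ and $U$ be bounded non-negative Borel functions on $[0,1]$ with $U_T\to U$ uniformly. Then $H_T(-Q_{U_T};x)\to\cX[Q_U](x)$ in distribution, and the means converge. The convergence holds jointly for any finite collection of such potentials and points $x$.
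\end{prop}

\begin{proof}
Let $s_k=k/n$ and $u_k=\int_{s_k}^{s_{k+1}}U$, and put $Q^n(\pi)=\sum_{k=1}^{n-1}u_k\pi(s_k)^2$. We first compare $Q_{U_T}$ with $Q^n$. For $s\in[s_k,s_{k+1}]$,
\[
|\pi(s)^2-\pi(s_k)^2|\le n^{1/2}\bigl(\pi(s)-\pi(s_k)\bigr)^2+n^{-1/2}\bigl(\pi(s)^2+\pi(s_k)^2\bigr).
\]
Hence $|Q_{U_T}-Q^n|\le R$ for a form $R$ satisfying
\[
4\|R\|\le\varepsilon:=C\bigl(n^{-1/2}+\sup|U_T-U|\bigr).
\]
Suppose that $\varepsilon<1$, and let $(Q,Q')$ be the pair $(Q_{U_T},Q^n)$ in either order. By monotonicity and convexity,
\[
J(-Q)\le J\bigl(-(1-\varepsilon)Q'+R\bigr)\le J(-Q')+\varepsilon\bigl(J(R/\varepsilon)-J(-Q')\bigr).
\]
Lemma~\ref{lem:quad} therefore gives
\begin{equation}\label{discretise}
\limsup_{T\to\infty}\E\bigl|H_T(-Q_{U_T};x)-H_T(-Q^n;x)\bigr|\le Cn^{-1/2}.
\end{equation}

Next, fix $n$ and put $z_0=0$, $z_n=x$. By the definition of $\cM$,
\[
e^{\beta H_T(-Q^n;x)}=(2\beta^2)^{n-1}\int_{\R^{n-1}}\exp\Bigl(\beta\sum_{k=1}^n\fh_T(s_{k-1},z_{k-1};s_k,z_k)-\beta\sum_{k=1}^{n-1}u_kz_k^2\Bigr)dz .
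\]
Write the right-hand side as $e^{\beta I_K}+e^{\beta O_K}$, the contributions of the cube $[-K,K]^{n-1}$ and of its complement. By (A), the Skorokhod representation theorem and Laplace's method,
\[
I_K\longrightarrow\max_{z\in[-K,K]^{n-1}}\Bigl(\sum_{k=1}^n\cL(s_{k-1},z_{k-1};s_k,z_k)-\sum_{k=1}^{n-1}u_kz_k^2\Bigr)
\]
in distribution. Concatenating geodesics shows that this maximum increases to $\cX[Q^n](x)$ as $K\to\infty$. On the other hand, the form $Q^*=(4n)^{-1}\sum_{k=1}^{n-1}\pi(s_k)^2$ has size at most $\frac14$, and
\[
O_K\le H_T(Q^*;x)-K^2/(4n).
\]
By Lemma~\ref{lem:quad}, $H_T(Q^*;x)$ is tight, and $I_K\ge I_1$ for $K\ge1$. Hence $\limsup_T\PP(O_K>I_K)\to0$ as $K\to\infty$. It follows that $H_T(-Q^n;x)\to\cX[Q^n](x)$ in distribution.

Finally, testing against the geodesic bounds $\cX[Q^n](x)$ from below, uniformly in $n$. By Lemma~\ref{lem:var}~(i), all the suprema may therefore be restricted to one compact set of paths. On this set $Q^n\to Q_U$ uniformly, so $\cX[Q^n](x)\to\cX[Q_U](x)$ almost surely. With \eqref{discretise}, this proves convergence in distribution. Each step applies jointly to finitely many potentials and endpoints, and the means converge by \eqref{moments}.
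\end{proof}

\subsection{The singularity at the origin}

Let $V$ be as in Theorem~\ref{thm:invsq}, and choose $A$ with $V(r)\le A(1+r)^{-2}$. If $v>0$, the size of the form $Q_{U_T}$ in \eqref{scaling} grows like $\log T$, so Lemma~\ref{lem:quad} cannot be applied to it directly. We apply it on dyadic time intervals instead. Put
\[
f(a,b)=\E\log\cZ^V(a,0;b,0)+(b-a)/24 .
\]

\begin{lem}\label{lem:super}
There is $C<\infty$ such that
\[
f(a,b)\ge f(a,r)+f(r,b)-C\quad\text{if } r-a\ge2\text{ and } b-r\ge2,
\]
and $f(0,b)\ge-Cb^{1/3}$ for $b\ge2$.
\end{lem}

\begin{proof}
Restrict the integral in \eqref{CK} to $z\in[0,1]$ and apply Jensen's inequality:
\[
\E\log\cZ^V(a,0;b,0)\ge\int_0^1\bigl(\E\log\cZ^V(a,0;r,z)+\E\log\cZ^V(r,z;b,0)\bigr)dz .
\]
In both terms, the action $S$ of Lemma~\ref{lem:shear}~(i) is at most $(1+A)/2$. To see this, use a path which moves linearly between $0$ and $z$ in one unit of time and is otherwise zero. This proves the first claim.

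For $a\ge2$, the rescaled potential on $[a,2a]$ is $a^2V(a+as)\le A$. So $f(a,2a)\ge-Ca^{1/3}$ by \eqref{scaling} and \eqref{moments}. In the same way, $f(0,a)\ge-C$ for $a\in[2,4]$. Write $b=2^ka$ with $a\in[2,4]$. The first claim gives
\[
f(0,b)\ge-C-C\sum_{j<k}(2^ja)^{1/3}\ge-Cb^{1/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invsq}~\textup{(i)}]
Let $U_T$ be as in \eqref{scaling}. Write $Q_T$ and $Q_T^\delta$ for the forms with potentials $U_T$ and $U_T\mathbf 1_{[\delta,1]}$. By Proposition~\ref{prop:bounded}, $H_T(-Q_T^\delta;\cdot)\to\cX_v^\delta$ in finite-dimensional distributions, with convergence of means. By Lemma~\ref{lem:var}, $\cX_v^\delta(x)\downarrow\cX_v(x)$ almost surely and in $L^1$. Since $H_T(-Q_T;x)\le H_T(-Q_T^\delta;x)$, it suffices to show that
\begin{equation}\label{goal}
\lim_{\delta\downarrow0}\ \limsup_{T\to\infty}\ \E\bigl[H_T(-Q_T^\delta;x)-H_T(-Q_T;x)\bigr]=0 .
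\end{equation}

Let $x=0$ and $\varepsilon\in(0,1)$. By Lemma~\ref{lem:super},
\[
\E H_T(-Q_T;0)=\beta^{-1}f(0,T)\ge\beta^{-1}f(\varepsilon T,T)-C\varepsilon^{1/3}-o(1).
\]
After a shift in time, Proposition~\ref{prop:bounded} applies to the interval $[\varepsilon T,T]$, with limiting potential
\begin{equation}\label{Ueps}
U^\varepsilon(s)=v\Bigl(s+\frac{\varepsilon}{1-\varepsilon}\Bigr)^{-2}\le\frac v{s^2}.
\end{equation}
Therefore
\[
\lim_{T\to\infty}\beta^{-1}f(\varepsilon T,T)=(1-\varepsilon)^{1/3}\,\E\cX[Q_{U^\varepsilon}](0)\ge(1-\varepsilon)^{1/3}\,\E\cX_v(0).
\]
Letting $\varepsilon\downarrow0$ gives $\liminf_T\E H_T(-Q_T;0)\ge\E\cX_v(0)$. This proves \eqref{goal} for $x=0$.

For general $x$, Lemma~\ref{lem:shear}~(i) shows that the expectation in \eqref{goal} exceeds its value at $x=0$ by $(m_T-m_T^\delta)x^2$. Here $m_T$ is the minimum of $\int_0^1\dot\varphi^2+Q_T(\varphi)$ over paths with $\varphi(0)=0$ and $\varphi(1)=1$, and $m_T^\delta$ is the same minimum for $Q_T^\delta$. The minimiser of the second problem is non-negative and solves $\ddot\varphi=U_T\mathbf 1_{[\delta,1]}\varphi$. It is thus convex, so $0\le\varphi(s)\le s$. Using it as a test path in the first problem gives
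\[
m_T-m_T^\delta\le\int_0^\delta U_T(s)s^2\,ds\le A\delta,
\]
and \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invsq}~\textup{(ii)}]
Take $x=0$. The form $Q'=\frac12\int_0^1\pi^2$ has size $\frac14$, and
\[
\mu_T^V(Q'>K)\le\exp\bigl(\beta\,[H_T(Q')-H_T(-Q_T)-K]\bigr).
\]
Both free energies are tight, by Lemma~\ref{lem:quad} and part (i). This gives the upper bound on $\int_0^1\pi^2$.

For the lower bound, let $Q''=\int_\delta^1s^{-2}\pi(s)^2\,ds$. For $\varepsilon>0$,
\[
\mu_T^V(Q''\le\varepsilon)\le\exp\bigl(\beta\,[\varepsilon+H_T(-Q_T^\delta-Q'')-H_T(-Q_T)]\bigr).
\]
By \eqref{goal} and the joint convergence in Proposition~\ref{prop:bounded}, the expression in square brackets converges in distribution to $\varepsilon+\cX_{v+1}^\delta(0)-\cX_v(0)$. By Lemma~\ref{lem:var}~(ii) and (iii), this variable is negative with probability tending to one as $\varepsilon,\delta\downarrow0$. Since $\int_\delta^1\pi^2\ge\delta^2Q''$, and the event in the theorem grows as $\delta$ decreases, the proof is complete.
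\end{proof}

\section{The limit laws and proof of Theorem~\ref{thm:laws}}\label{sec:laws}

Part (i) is Lemma~\ref{lem:var}~(iii). For $0\le a<b$, let $X(a,b)$ be the supremum of
\begin{equation}\label{functional}
|\pi|_\cL-\int_a^b\frac{v}{s^2}\,\pi(s)^2\,ds
\end{equation}
over paths from $(a,0)$ to $(b,0)$. Then $X(0,1)=\cX_v(0)$. These variables are superadditive, they are independent over disjoint intervals, and $X(0,b)\eqd b^{1/3}X(0,1)$.

\subsection{The upper tail}

We show that, when $\chi$ is large, the geodesic is so straight that the potential costs very little. The first step is the shear argument of Ganguly, Hegde and Zhang \cite{GHZ23}, which we recall for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:laws}~\textup{(ii)} and \textup{(iii)}]
The upper bound in (ii) follows from \eqref{sandwich}. For the lower bound, we use the asymptotic formula \cite{BBD08}
\begin{equation}\label{TW}
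\PP(\chi>r)\sim\frac{1}{16\pi r^{3/2}}\,e^{-\frac43r^{3/2}},\qquad r\to\infty .
\end{equation}
It implies that $\PP(\chi>r+y)\le Ce^{-2y\sqrt r}\,\PP(\chi>r)$ for $r\ge1$ and $y\ge0$.

Let $\Pi$ be the geodesic from $(0,0)$ to $(1,0)$. Fix $s\in(0,1)$ and put $\varsigma^2=s(1-s)$. The profile $z\mapsto\cL(0,0;s,z)+\cL(s,z;1,0)$ is a stationary process minus $z^2/\varsigma^2$. Completing the square, we find
\[
\max_z\bigl(\cL(0,0;s,z)+\cL(s,z;1,0)+bz\bigr)\eqd\chi+b^2\varsigma^2/4 .
\]
Take $u>0$ and $b=2u/\varsigma^2$. On the event $\{\chi>r,\ \Pi(s)>u\}$, the maximum exceeds $r+bu$. The same argument with $-b$ handles the event $\{\chi>r,\ \Pi(s)<-u\}$. Hence
\[
\PP\bigl(|\Pi(s)|>u\,\big|\,\chi>r\bigr)\le\frac{2\,\PP(\chi>r+u^2/\varsigma^2)}{\PP(\chi>r)}\le Ce^{-2u^2\sqrt r/s},
\]
and so
\begin{equation}\label{rigid}
\E\bigl[\Pi(s)^2\,\big|\,\chi>r\bigr]\le Cs\,r^{-1/2}.
\end{equation}

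Now let $r$ be large, let $\varepsilon=r^{-3}$, and recall $U^\varepsilon$ from \eqref{Ueps}. By \eqref{rigid},
\[
\E\bigl[Q_{U^\varepsilon}(\Pi)\,\big|\,\chi>r\bigr]\le Cr^{-1/2}\log r .
\]
We have $\cX[Q_{U^\varepsilon}](0)\ge\chi-Q_{U^\varepsilon}(\Pi)$ and $X(\varepsilon,1)\eqd(1-\varepsilon)^{1/3}\cX[Q_{U^\varepsilon}](0)$. Markov's inequality therefore gives
\[
\PP\bigl(X(\varepsilon,1)>r-Cr^{-1/2}\log r\bigr)\ge\tfrac12\PP(\chi>r).
\]
Independently, $X(0,\varepsilon)\ge-C/r$ with probability at least $\frac12$. By superadditivity, there is $C_1=C_1(v)$ such that
\[
\PP\bigl(\cX_v(0)>r-C_1r^{-1/2}\log r\bigr)\ge\tfrac14\PP(\chi>r).
\]
Replacing $r$ by $r+2C_1r^{-1/2}\log r$ and using \eqref{TW} proves (ii).

For (iii), suppose that $\cX_{v'}(0)\eqd a\cX_v(0)+b$ with $a>0$. By (ii) and \eqref{TW},
\[
r^{3/2}=\Bigl(\frac{r-b}{a}\Bigr)^{3/2}+O(\log r),\qquad r\to\infty .
\]
The leading order forces $a=1$, and the term of order $r^{1/2}$ then forces $b=0$. So the two variables have the same law. By (i), this is possible only if $v=v'$.
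\end{proof}

\subsection{The Gaussian limit}

For large $v$, the potential returns the optimal path to the origin after a relative time of order $v^{-1/2}$. We therefore put
\[
n=\sqrt v,\qquad s_k=e^{-k/n},\qquad s_\infty=0,\qquad \ell_k=s_k-s_{k+1}=\ell_0e^{-k/n}.
\]
In this subsection, constants do not depend on $v$. The next lemma bounds the cost of pinning the path at time $s_k$.

\begin{lem}\label{lem:pin0}
For all sufficiently large $v$ and all $0\le i<k<j\le\infty$,
\[
\bigl\|X(s_j,s_i)-X(s_j,s_k)-X(s_k,s_i)\bigr\|_2\le C\ell_k^{1/3}.
\]
\end{lem}

\begin{proof}
Let $X_k(z,y)$ be the supremum of \eqref{functional} over paths from $(s_{k+1},z)$ to $(s_k,y)$. We claim that there are constants $0<\lambda_1<\lambda_2$, and variables $R_k\ge0$ with uniformly bounded moments of each order, such that for all $z,y$,
\begin{equation}\label{block}
-\ell_k^{1/3}R_k-\lambda_2\frac{z^2+y^2}{\ell_k}\le X_k(z,y)\le\ell_k^{1/3}R_k-\lambda_1\frac{z^2+y^2}{\ell_k}.
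\end{equation}
Rescale the interval to unit length. For $n\ge1$, the potential $U$ then takes values in $[\frac14,4]$. For a path $\pi$, write $m=\max|\pi|$ and $o=\max\pi-\min\pi$. Since $m\le o+\min|\pi|$, we have $o^2+Q_U(\pi)\ge m^2/8$. By \eqref{osc},
\[
|\pi|_\cL-Q_U(\pi)\le-m^2/8+3\fc(1+2m)\le-m^2/16+C(1+\fc^2).
\]
This gives the upper bound, as $m^2\ge(z^2+y^2)/2$. For the geodesic from $z$ to $y$, (C) and \eqref{osc} give $o^2\le(z-y)^2+4\fc(1+2m)$. Together with $m\le|z|+o$, this yields $m^2\le C(1+\fc^2+z^2+y^2)$. Using the geodesic as a test path gives the lower bound.

Fix $j$. For $k<j$, let $A_k(y)$ be the supremum of \eqref{functional} over paths from $(s_j,0)$ to $(s_k,y)$. If $j<\infty$, let $A_j$ be $0$ at the origin and $-\infty$ elsewhere. Put $u_k=\sup A_k-A_k(0)$. The function
\[
\Lambda(\lambda)=\sup_z\bigl(A_{k+1}(z)-\lambda z^2/\ell_k\bigr),\qquad\lambda\ge0,
\]
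is convex and is bounded below by $A_{k+1}(0)$. Since $A_k(y)=\sup_z(A_{k+1}(z)+X_k(z,y))$, the bounds \eqref{block} give, with $\theta=1-\lambda_1/\lambda_2<1$,
\begin{align*}
u_k&\le\Lambda(\lambda_1)-\Lambda(\lambda_2)+2\ell_k^{1/3}R_k\\
&\le\theta\bigl(\Lambda(0)-\Lambda(\lambda_2)\bigr)+2\ell_k^{1/3}R_k\le\theta u_{k+1}+2\ell_k^{1/3}R_k .
\end{align*}
If $j<\infty$, then $u_j=0$. If $j=\infty$, then $u_k\eqd s_k^{1/3}u_0$ tends to zero in probability. In both cases, iteration gives $\|u_k\|_2\le C\ell_k^{1/3}$.

The same argument, run backwards in time from $(s_i,0)$, bounds the corresponding quantity $\bar u_k$. Here we take $v$ so large that $\theta e^{1/(3n)}\le(1+\theta)/2$. The variable in the lemma lies between $0$ and $u_k+\bar u_k$.
\end{proof}

We pass from almost additivity to a central limit theorem by repeated bisection. This device is familiar from the study of the range of a random walk \cite{LG86}. For a random variable $W$, write $W^\circ=W-\E W$.

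\begin{proof}[Proof of Theorem~\ref{thm:laws}~\textup{(iv)}]
Let $X=X(0,1)$ and $D^2=n\ell_0^{2/3}\asymp v^{1/6}$. Fix an integer $L\ge1$, and consider the independent variables $B_i=X(s_{(i+1)L},s_{iL})$, $i\ge0$. By Lemma~\ref{lem:pin0} and scaling, $X(s_{2^NL},1)\to X$ in $L^2$ as $N\to\infty$.

Bisect the index interval $[0,2^NL]$ repeatedly, down to intervals of length $L$. This writes $X(s_{2^NL},1)-\sum_{i<2^N}B_i$ as a sum of pinning costs. The costs attached to odd multiples of $2^jL$ depend on disjoint time intervals, so they are independent. By Lemma~\ref{lem:pin0}, their sum has variance at most
\[
C\sum_{m\ge1}\ell_{m2^jL}^{2/3}\le\frac{CD^2}{2^jL}.
\]
Summing the standard deviations over $j$, we obtain
\begin{equation}\label{approx}
\Bigl\|X^\circ-\sum_{i\ge0}B_i^\circ\Bigr\|_2\le\frac{CD}{\sqrt L}.
\end{equation}
By \eqref{block}, $\|B_i\|_3\le C_L\ell_{iL}^{1/3}$. Taking $L=1$ shows that $\Var X\le CD^2$. For general $L$, it gives
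\begin{equation}\label{Lyap}
\sum_{i\ge0}\E|B_i^\circ|^3\le C_L\,n\ell_0=C_L\,n^{-1/2}D^3 .
\end{equation}

We next bound the variance from below. Let $\mathcal F_k$ be generated by $\cL$ on the time interval $[s_{k+1},s_k]$. For $k\ge1$,
\[
X\ge X(0,s_{k+1})+X_k(0,0)+X(s_k,1),
\]
and by Lemma~\ref{lem:pin0} the means of the two sides differ by at most $C\ell_k^{1/3}$. Since $\E X_k(0,0)\le\ell_k^{1/3}\E\chi<0$, it follows that
\[
\E[X\mid\mathcal F_k]-\E X\ge X_k(0,0)-C\ell_k^{1/3}.
\]
The rescaled potential on this interval is at most $4\le4/s^2$. So $\ell_k^{-1/3}X_k(0,0)$ stochastically dominates $\cX_4(0)$, which is unbounded above by part (ii). Hence $\Var\E[X\mid\mathcal F_k]\ge\ell_k^{2/3}/C$. As the $\mathcal F_k$ are independent,
\[
\Var X\ge\sum_{k\ge1}\Var\E[X\mid\mathcal F_k]\ge D^2/C .
\]

For large fixed $L$, \eqref{approx} now shows that $\sum_iB_i^\circ$ has variance of order $D^2$. By \eqref{Lyap} and Lyapunov's theorem, this sum is asymptotically normal as $v\to\infty$. Letting $L\to\infty$ in \eqref{approx} completes the proof.
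\end{proof}

\section{The harmonic well and proof of Theorem~\ref{thm:harmonic}}\label{sec:harmonic}

In this section $V\equiv\omega^2$, and constants may depend on $\omega$. Write $G(a,b)=\log\cZ^V(a,0;b,0)$, so that $G_T=G(0,T)$. As in the previous section, the main step is to bound the cost of pinning. For this we need estimates on the endpoint of the polymer that are uniform in time.

Let $\psi(y)=e^{-\omega y^2/2}$. Let $P_\ell(z,y)$ be the transition density of the Ornstein--Uhlenbeck process $dY=-\omega Y\,dr+dB$. It is Gaussian, with mean $e^{-\omega\ell}z$ and variance $(1-e^{-2\omega\ell})/(2\omega)$. Mehler's formula for $\E\cZ^V$ allows us to write
\begin{equation}\label{Mehler}
\cZ^V(a,z;a+\ell,y)=e^{-\omega\ell/2}\,\frac{\psi(z)}{\psi(y)}\,P_\ell(z,y)\,W(z,y),\qquad \E W(z,y)=1 .
\end{equation}
By Lemma~\ref{lem:shear}~(i), the law of $W(z,y)$ does not depend on $(z,y)$. By \eqref{moments}, its positive and negative moments of each order are bounded uniformly in $\ell\in[2,4]$.

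For $a>0$, let $\rho_a$ be the probability density proportional to $\cZ^V(0,0;a,y)\psi(y)$, and let $\rho_0=\delta_0$.

\begin{lem}\label{lem:endpoint}
Let $\lambda=3\omega/4$. There is $C<\infty$ such that, for all $a\ge2$,
\[
\E\rho_a(y)\le Ce^{-\lambda y^2}\quad(y\in\R),\qquad \|\log\rho_a(y)\|_2\le C\quad(|y|\le1).
\]
\end{lem}

\begin{proof}
Write $a=N\ell$ with an integer $N\ge1$ and $\ell\in[2,4]$. By \eqref{CK} and \eqref{Mehler},
\begin{equation}\label{recursion}
\rho_{(k+1)\ell}(y)=\frac{1}{\langle W\rangle}\int\rho_{k\ell}(dz)P_\ell(z,y)W(z,y).
\end{equation}
Here $W$ is independent of $\rho_{k\ell}$, and $\langle\cdot\rangle$ denotes the average with respect to $\rho_{k\ell}(dz)P_\ell(z,y)\,dy$. By Jensen's inequality, $\langle W\rangle^{-1}\le\langle W^{-1}\rangle$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{dominate}
\E\rho_{(k+1)\ell}(y)\le\|W\|_2\,\|W^{-1}\|_2\ \E\int\rho_{k\ell}(dz)P_\ell(z,y).
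\end{equation}
A Gaussian computation shows that both $\int P_\ell(z,y)e^{\lambda y^2}dy$ and $\sup_yP_\ell(z,y)e^{\lambda y^2}$ are at most $Ce^{\lambda'z^2}$, where
\[
\lambda'=\frac{4e^{-4\omega}}{1+3e^{-4\omega}}\,\lambda<\lambda .
\]
Put $m_k=\E\int e^{\lambda z^2}\rho_{k\ell}(dz)$. Since $Ce^{\lambda'z^2}\le\frac12e^{\lambda z^2}+C'$, the bound \eqref{dominate} yields $m_{k+1}\le\frac12m_k+C'$. As $m_0=1$, the $m_k$ are uniformly bounded. A further application of \eqref{dominate} proves the first estimate.

The first estimate also bounds the positive part of $\log\rho_a(y)$ in $L^2$. For the negative part, apply Jensen's inequality to \eqref{recursion}:
\[
\log\rho_a(y)\ge\int\rho_{a-\ell}(dz)\bigl(\log P_\ell(z,y)+\log W(z,y)\bigr)-\langle W\rangle .
\]
For $|y|\le1$, we have $|\log P_\ell(z,y)|\le C(1+z^2)$. Each term on the right is therefore bounded in $L^2$.
\end{proof}

\begin{lem}\label{lem:pin}
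There are constants $C,R<\infty$ such that, for all $a,b\ge2$,
\[
\|G(0,a+b)-G(0,a)-G(a,a+b)\|_2\le C,\qquad \E\,\mu_{a+b}^V(|Y_a|\le R)\ge\tfrac12 .
\]
\end{lem}

\begin{proof}
Let $\bar\rho_b$ be the probability density proportional to $\cZ^V(a,y;a+b,0)\psi(y)$. It is independent of $\rho_a$, and by time reversal it has the law of $\rho_b$. Put $I=\int\rho_a\bar\rho_b\,\psi^{-2}$. By \eqref{CK},
\[
G(0,a+b)-G(0,a)-G(a,a+b)=\log I-\log\rho_a(0)-\log\bar\rho_b(0).
\]
Lemma~\ref{lem:endpoint} gives
\begin{equation}\label{twosided}
\E\bigl[\rho_a(y)\bar\rho_b(y)\psi(y)^{-2}\bigr]\le Ce^{-\omega y^2/2},
\end{equation}
so $\E I\le C$. Also $\log I\ge\int_0^1(\log\rho_a+\log\bar\rho_b)$ by Jensen's inequality. Hence $\|\log I\|_2\le C$, and the first claim follows.

Under $\mu_{a+b}^V$, the position $Y_a$ has density $\rho_a\bar\rho_b\psi^{-2}/I$. The second claim follows from \eqref{twosided} and the bound on $\log I$.
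\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:harmonic}]
By \eqref{moments}, $\|G_T\|_2$ is locally bounded on $[2,\infty)$. By Lemma~\ref{lem:pin}, $T\mapsto\E G_T$ is additive up to a bounded error. The limit $\lim_k2^{-k}\E G_{2^kT}$ therefore exists and lies within $C$ of $\E G_T$. It is additive and locally bounded in $T$, hence linear. This gives $\E G_T=\gamma_\omega T+O(1)$.

Fix $L\ge2$ and let $N=\lfloor T/L\rfloor$. Divide $[0,T]$ into $N-1$ blocks of length $L$ and a last block of length in $[L,2L)$. Bisect this list of blocks repeatedly, as evenly as possible. At depth $j$ there are at most $2^j$ pinning costs. They are independent, so their centred sum has $L^2$ norm at most $C2^{j/2}$. Summing over $j\le\log_2N$, we obtain
\begin{equation}\label{blocks}
\Bigl\|G_T^\circ-\sum_{k=1}^{N-1}G\bigl((k-1)L,kL\bigr)^\circ\Bigr\|_2\le C\sqrt{T/L}+C_L .
\end{equation}
The summands are independent and identically distributed. Put $\sigma(T)^2=\Var G_T/T$. Then \eqref{blocks} gives $\limsup_T|\sigma(T)-\sigma(L)|\le CL^{-1/2}$, so $\sigma(T)$ has a finite limit $\sigma_\omega$. Apply the classical central limit theorem to the sum, and let $L\to\infty$. It follows that $T^{-1/2}G_T^\circ\to\mathrm N(0,\sigma_\omega^2)$.

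It remains to show that $\sigma_\omega>0$. Let $g$ be the indicator function of $[0,T]\times[-R,R]$, with $R$ as in Lemma~\ref{lem:pin}. For $u>0$, the Cameron--Martin theorem, Lemma~\ref{lem:shear}~(iii) and Jensen's inequality give
\[
\E\bigl[G_T\,\cE(ug)\bigr]=\E\,G_T[\xi+ug]\ge\E G_T+u\int_0^T\E\,\mu_T^V(|Y_r|\le R)\,dr .
\]
Letting $u\downarrow0$ and using Lemma~\ref{lem:pin}, we find that $\E[G_T\,\xi(g)]\ge(T-4)/2$. Since $\xi(g)$ is centred with variance $2RT$, the Cauchy--Schwarz inequality yields
\[
\Var G_T\ge\frac{(T-4)^2}{8RT},\qquad T\ge4 .
\]
Hence $\sigma_\omega^2\ge1/(8R)$.
\end{proof}

\appendix

\section{Second moments and proof of Theorem~\ref{thm:fast}}\label{app:fast}

Let $c(t)=c_0(1+t)^{-1/2-\eta}$ with $\eta>0$. For $u>0$, put $\mathsf a(u)=c_0\mathrm B(\frac12,u)/\sqrt{4\pi}$, and note that $\mathsf a(u)\to0$ as $u\to\infty$. We use the identities $\int p(s,x)^2dx=(4\pi s)^{-1/2}$ and
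\begin{equation}\label{beta}
\int_r^\infty\frac{c(s)(1+s)^{-u}}{\sqrt{4\pi(s-r)}}\,ds=\mathsf a(u+\eta)\,(1+r)^{-u-\eta},\qquad u\ge0 .
\end{equation}

Let $M$ be the chaos series with constant term $1$ and kernels
\[
f_k=\prod_{i=1}^k\sqrt{c(t_i)}\,p(t_i-t_{i-1},x_i-x_{i-1}),\qquad 0<t_1<\dots<t_k<\infty .
\]
Integrating successively in $t_k,\dots,t_1$ by \eqref{beta}, we get $\|f_k\|_2^2=\prod_{j=1}^k\mathsf a(j\eta)$. So the series converges in $L^2$, and $M$ has the stated mean and variance.

By \eqref{chaos}, the $k$th kernel of $\widehat Z(t,x)$ is
\[
f_k\cdot\frac{p(t-t_k,x-x_k)}{p(t,x)}\,\mathbf 1_{\{t_k<t\}} .
\]
Suppose that $|x|\le K\sqrt t$. On $\{t_k\le t/2\}$, the ratio is at most $\sqrt2\,e^{K^2/2}$, and it tends to $1$ pointwise. By dominated convergence, this part of the series tends to $M$ in $L^2$.

On $\{t_k>t/2\}$, the square of the kernel, integrated over the spatial variables, equals
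\[
\sqrt{\frac{t}{t-t_k}}\ \prod_{i=1}^k\frac{c(t_i)}{\sqrt{4\pi(t_i-t_{i-1})}} .
\]
The integration in $t_k$ contributes at most
\[
C\sqrt t\,c(t/2)\le C(1+t)^{-\eta/2}(1+t_{k-1})^{-\eta/2}.
\]
By \eqref{beta}, the squared $L^2$ norm of this part of the series is therefore at most
\[
C(1+t)^{-\eta/2}\sum_{k\ge1}\ \prod_{j=1}^{k-1}\mathsf a\bigl((j+\tfrac12)\eta\bigr),
\]
which tends to zero. This proves that $\widehat Z(t,x_t)\to M$ in $L^2$.

Finally, splitting each chaos integral at time $r$ gives $M=\int Z(r,y)M^{r,y}\,dy$, where $M^{r,y}$ is the analogous series started from $(r,y)$. These variables have mean one and are independent of $Z(r,\cdot)$. By \eqref{beta},
\[
\Var M^{r,y}\le(1+r)^{-\eta}\Var M .
\]
We have $Z(r,\cdot)>0$ by Proposition~\ref{prop:lens}. Given $Z(r,\cdot)$, the ratio $M/\int Z(r,y)\,dy$ thus has mean one and variance at most $(1+r)^{-\eta}\Var M$. By Chebyshev's inequality, $\PP(M\le0)\le(1+r)^{-\eta}\Var M$. Letting $r\to\infty$ shows that $M>0$ almost surely. \qed

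\end{document}
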